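# Optimal superradiance from draining vortices: an analytical study

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest energy that a sound packet can draw from a draining-bathtub vortex is determined from the initial-value problem for the planar Klein–Gordon equation. The ratio of final to initial sound energy, maximized over all packets, is proved to grow as $0.236\,(\Omega a/c)^{3/2}$, where $\Omega$ and $a$ are the angular speed and radius of the horizon and $c$ is the speed of sound. The coefficient is found in closed form, and the optimal packet is a dipolar phase imprint with a Bessel profile. This gain exceeds by an unbounded factor both the doubling of energy reported for waves sent in from afar and the limit set by geometrical acoustics.

---

Sound in a moving fluid propagates as a scalar field does in a curved space-time [1], so that some black-hole physics can be studied in water tanks and in Bose–Einstein condensates (BEC) [2]. The simplest flow with both a horizon and an ergosphere is the draining bathtub [3]. Like the rotating absorber of Zel'dovich [4], it amplifies waves of azimuthal number $m$ and frequency $0<\omega<m\Omega$ [5,6]. Amplification by a draining vortex has been observed with surface waves [7].

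The size of the effect has mostly been studied for waves arriving from infinity. Choy *et al.* [8] found numerically that the reflection coefficient grows with $\Omega$ but stays below 2. Low-frequency and WKB formulas were obtained later [9,10], and Ref. [11] reviews the difficulty of exceeding 100% amplification. In the time domain, Federici, Cherubini, Succi and Tosi [12] evolved Gaussian packets released outside the ergosphere. They saw the extracted energy rise steeply for $\Omega>c/a$, and asked how far the gain can be pushed and how it compares with the energy of the vortex. Optimal initial data have been computed numerically for transient superradiance on a charged black brane [13], and non-modal growth of sound is well known in plane shear flows [14]. We know of no determination of the optimal gain for a vortex.

The aim of this paper is to maximize the gain over all packets, wherever they are prepared, and to obtain its exact growth with $\Omega$. The treatment is entirely analytical.

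In the hydrodynamic limit of the Gross–Pitaevskii equation, a small perturbation $\Psi$ of the velocity potential obeys a Klein–Gordon equation [2]. As in Ref. [12], we take the background density and sound speed to be uniform. We restrict attention to perturbations that do not depend on the axial coordinate. In units $a=c=1$,

$$D^2\Psi=\nabla^2\Psi,\qquad D=\partial_t+\vec v\cdot\nabla,\qquad \vec v=(-\hat r+\Omega\hat\phi)/r .\tag{1}$$

The horizon is at $r=1$, where no boundary condition is needed, and the ergosphere ends at $r_{\rm erg}=\sqrt{1+\Omega^2}$. By a *packet* we mean a solution $\Psi=\sum_m\psi_m(t,r)e^{im\phi}$ with finitely many harmonics, whose data are smooth on $r\ge1$ and vanish at large $r$. Its compressional plus kinetic energy is, up to a constant factor,

$$E(t)=\frac12\sum_m\int_1^\infty\Big(|D\psi_m|^2+|\partial_r\psi_m|^2+\frac{m^2}{r^2}|\psi_m|^2\Big)r\,dr,\tag{2}$$

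where $D=\partial_t-r^{-1}\partial_r+im\Omega/r^2$ on the $m$th harmonic.

Our result is the following. *There are absolute constants $C,\epsilon>0$ such that, for every $\Omega>0$ and every packet, $E(t)$ has a limit $E(\infty)$ and*

$$\Big|E(\infty)-K\sum_m|m\Omega|^{3/2}\!\int_1^\infty|\psi_m(0,r)|^2\frac{dr}{r^{5/2}}\Big|\le C(1+\Omega)^{3/2-\epsilon}E(0),\qquad K=\frac{\Gamma(3/4)^2}{\sqrt2\,\pi}.\tag{3}$$

*Consequently, as $\Omega\to\infty$,*

$$\sup_{\rm packets}\frac{E(\infty)}{E(0)}=C_1\Omega^{3/2}+O(\Omega^{3/2-\epsilon}),\qquad C_1=\frac{32K}{9j^2}\simeq0.236,\tag{4}$$

*where $j\simeq2.258$ is the first positive zero of $J'_{4/3}$.*

Harmonics evolve independently and their energies add. For $m=0$ the energy is nonincreasing, by Eq. (17) below with $N=m=\lambda=0$. Complex conjugation reverses the sign of $m$. We therefore fix $m\ge1$, drop the index, and write $\lambda=m\Omega$, $\psi_0=\psi|_{t=0}$ and $\Pi_0=D\psi|_{t=0}$. The term subtracted in Eq. (3) is denoted by $\mathcal M[\psi_0]$. Positive constants $C,c_0$ are absolute unless stated otherwise.

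Let $W=\omega-\lambda/r^2$ and $\nu=\omega-\lambda$. The transform $\hat\psi=\int_0^\infty e^{i\omega t}\psi\,dt$ solves $L\hat\psi=F$, with

$$L=-W^2+\frac{2iW}{r}\partial_r+\frac{i\,\partial_rW}{r}-\frac1r\partial_r\Big(r-\frac1r\Big)\partial_r+\frac{m^2}{r^2},\qquad F=\Pi_0-\frac{\partial_r\psi_0}{r}-iW\psi_0 .\tag{5}$$

Put $z=r^2-1=e^{2y}$, let a prime denote $d/dy$, and define $\theta$ by $\theta'=W$. Then $L(e^{i\theta}u)=-z^{-1}e^{i\theta}(u''+Qu)$, where

$$Q=r^2W^2-\frac{m^2z}{1+z}=\omega^2z+\nu^2-(m^2+\lambda^2)\frac{z}{1+z}.\tag{6}$$

Let $u_\pm$ solve $u''+Qu=0$, with $u_+\propto r^{-1/2}e^{i\omega r}$ at infinity and $u_-\propto e^{-i\nu y}$ at the horizon. With $\mathcal W=u_-u_+'-u_-'u_+$, the causal solution is

$$\hat\psi(r)=-\frac{e^{i\theta(y)}}{\mathcal W}\int_1^\infty u_-(\min(y,\tilde y))\,u_+(\max(y,\tilde y))\,e^{-i\theta(\tilde y)}F(\tilde r)\,\tilde r\,d\tilde r .\tag{7}$$

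The proof of Eq. (3) takes five steps. We bound the superradiant modes, express $E(\infty)$ through them, derive a rough bound for all packets, compute $E(\infty)$ for smooth profiles, and combine the last two results.

**(i)** We begin with the modes. For $0<\omega<\lambda$,

$$Q=\omega^2\frac{(z-z_1)(z-z_2)}{1+z},\qquad 0<z_1<z_2,\qquad \sqrt{z_2}-\sqrt{z_1}=\frac m\omega .$$

We write $y_{1,2}$ and $r_{1,2}$ for these turning points. Since $\omega r_2^2=\lambda+m\sqrt{z_2}$ and $\sqrt{z_2}>1/\Omega$,

$$\frac{r_2^2-r_1^2}{r_2^2}\ge\frac{\sqrt{z_2}}{\Omega+\sqrt{z_2}}\ge\frac1{1+\Omega^2}.\tag{8}$$

Normalize both modes to unit current, ${\rm Im}(\bar u_\pm u_\pm')=1$. Then $u_+=\alpha u_-+\beta\bar u_-$, with $|\alpha|^2-|\beta|^2=1$ and $|\mathcal W|=2|\beta|$. We claim that, uniformly in all parameters and in $y$,

$$|\beta|\ge c_0,\qquad |u_\pm/\beta|^2\le C|Q|^{-1/2}.\tag{9}$$

The argument uses monotonicity of the modulus, in the spirit of Hartman [15]. For $u=u_+$ put $\rho=|u|^2$, $P=|u'|^2$ and $\sigma=-{\rm Re}(\bar uu')$. Then

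$$\rho P=1+\sigma^2,\qquad\rho'=-2\sigma,\qquad\sigma'=Q\rho-P,\qquad P'=2Q\sigma .$$

On $y>y_2$ the function $Q$ is increasing and convex by Eq. (6), and it is log-concave by its factorization. Hence $\gamma=Q'/(2Q^{3/2})$ decreases from $\infty$ to $0$.

The quantity $I=Q^{1/2}\rho+Q^{-1/2}P$ obeys $I\ge2\sqrt{1+\sigma^2}$ and $I'=\gamma\sigma'$. At infinity $I\to2$ and $\sigma\to0$, so

$$X\equiv\gamma\sigma-(I-2)=-\int_y^\infty\gamma'\sigma\,d\tilde y .$$

Thus $X/\gamma\to0$ at infinity, while $(X/\gamma)'=\gamma'(I-2)/\gamma^2\le0$. It follows that $X\ge0$, that is, $0\le I-2\le\gamma\sigma\le\gamma I/2$. In particular $\sigma\ge0$. Wherever $\gamma\le1$ we also have

$$I\le4,\qquad |u'-iQ^{1/2}u|^2=Q^{1/2}(I-2)\le2\gamma Q^{1/2}.\tag{10}$$

Let $y_*$ be the point where $\gamma=1$, and put $q=Q(y_*)^{1/2}$. For $y=y_*-d\in[y_2,y_*]$, monotonicity of $P$ gives $|u|\le2q^{-1/2}(1+qd)$, and log-concavity gives $Q\le q^2e^{-2qd}$. Therefore

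$$\rho\,Q^{1/2}\le6\quad(y>y_2),\qquad\int_{y_2}^{y_*}Q\rho\,dy\le6 .\tag{11}$$

In the barrier $[y_1,y_2]$ we have $\sigma'<0$, so $\sigma\ge0$ there as well. Equations (10) and (11) then give $\sigma(\tilde y)\le\sigma(y)+6$ whenever $y$ is in the barrier and $\tilde y\ge y$.

Next we show that $\sigma\ge c_0$ in the barrier. It suffices to consider $y_2$, and we may assume $\sigma(y_2)\le1$. Put $\rho_2=\rho(y_2)$ and $h=\rho_2/28$. Since $\sigma\le7$ to the right of $y_2$, we have $\rho(y_2+h)\ge\rho_2/2$, and so $Q(y_2+h)\le144/\rho_2^2$. By convexity $Q\le1/(2\rho_2^2)$ on $[y_2,y_2+h/288]$. On this interval $P\ge1/\rho_2$, so $\sigma'\le-1/(2\rho_2)$. As $\sigma$ stays nonnegative, $\sigma(y_2)\ge1/(576\cdot28)$.

We also need

$$\rho\le C\sigma|Q|^{-1/2}\qquad(y_1<y<y_2).\tag{12}$$

Fix such a $y$, and put $b=|Q(y)|^{1/2}$ and $\ell=y_2-y$. Both $(z-z_1)/(1+z)$ and $(z-z_2)/(y-y_2)$ are increasing, so $|Q(\tilde y)|\ge b^2|\tilde y-y_2|/\ell$ for $\tilde y\ge y$. There are two cases.

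- If $b\ell\ge1$, then $|Q|\ge b^2/2$ on $[y,y+1/(2b)]$. Integrating $\sigma'\le-|Q|\rho$ gives $\rho(y+1/(2b))\le4\sigma(y)/b$. Integrating $\rho'=-2\sigma$ then gives $\rho(y)\le5\sigma(y)/b$.
- If $b\ell<1$, then $Q(y_2+1/b)\ge b^2$. Equation (11) and $\rho'=-2\sigma$ give $\rho(y)\le6/b+4(\sigma(y)+6)/b$, and Eq. (12) follows from $\sigma\ge c_0$.

On $y<y_1$ the function $Q$ is decreasing and log-concave. The argument up to Eq. (11) did not use convexity, so it applies to $\overline{u_-(-y)}$. Hence $u_-$ obeys Eq. (10) with $\gamma=|Q'|/(2Q^{3/2})$, and $|u_-|^2Q^{1/2}\le6$ for $y<y_1$. Moreover $\sigma_-={\rm Re}(\bar u_-u_-')\ge0$ in the barrier. There, with $\rho_-=|u_-|^2$,

$$\frac{\mathcal W}{u_+u_-}=\frac{i-\sigma}{\rho}-\frac{i+\sigma_-}{\rho_-}.$$

This gives

$$|\mathcal W|^2\ge(1+\sigma^2)\frac{\rho_-}{\rho}+\frac{\rho}{\rho_-}-2\ge2\sqrt{1+\sigma^2}-2,$$

which bounds $|\beta|$ from below. It also gives $|u_+u_-/\mathcal W|\le\rho/\sigma$.

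Finally, $|u_\pm|\le(|\alpha|+|\beta|)|u_\mp|\le C|\beta||u_\mp|$. Thus $|u_\pm/\beta|^2$ is bounded by a constant times each of $|u_+|^2$, $|u_-|^2$ and $|u_+u_-/\mathcal W|$. Using these on the right, on the left and in the barrier respectively proves Eq. (9).

**(ii)** We next show that a packet leaves every bounded region, and express its final energy through the modes. The decay statements are qualitative, and their constants may depend on $m$, $\Omega$ and the packet.

Suppose that $\mathcal W=0$ for some ${\rm Im}\,\omega>0$. A solution then decays at both ends, so $\int(Q|u|^2-|u'|^2)dy=0$. The imaginary part of this identity forces $0<{\rm Re}\,\omega<\lambda$. Continue $u$ to the ray $\arg z=\pi-2\arg\omega$, where it still decays at both ends and the same identity holds. On this ray $\omega^2z$ is real, ${\rm Im}\,\nu^2<0$ and ${\rm Im}[z/(1+z)]>0$. Hence ${\rm Im}\,Q<0$, a contradiction.

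For real $\omega\neq0$, the currents of $u_+$ and $u_-$ have the signs of $\omega$ and $-\nu$. The modes could thus be proportional only for $0<\omega<\lambda$, which Eq. (9) excludes.

Near $\omega=0$ write $Q=\omega^2z-\mu^2+(m^2+\lambda^2)/(1+z)$, with $\mu^2=m^2+2\omega\lambda-\omega^2$. Volterra iteration from $\omega^\mu H^{(1)}_\mu(\omega\sqrt z)$ shows that a suitably normalized $u_+$ extends continuously to a real solution at $\omega=0$. There $u_-$ has nonzero current, so again $\mathcal W\ne0$.

For large $|\omega|$, the Liouville–Green forms $u_\pm\sim(rW)^{-1/2}\exp(\pm i\int rW\,dy)$ hold uniformly in $y$ [16]. They bound the kernel of Eq. (7) by a multiple of $1/|\omega|$.

Equation (7) therefore maps bounded sources of bounded support to locally bounded functions, uniformly in ${\rm Im}\,\omega\ge0$. Multiply $\psi$ by a smooth function of $t$ that vanishes near $0$ and equals $1$ for $t\ge1$. The resulting source has a rapidly decreasing transform. Shifting the inversion contour to the real axis shows that $\psi$ and its time derivatives are square integrable in $t$, locally uniformly in $r\ge1$.

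For the radial derivative we use the red-shift effect [17]. With $T=\partial_t+i\lambda/r^2$, Eq. (1) reads

$$2T\partial_r\psi+\partial_r[(r-1/r)\partial_r\psi]=J,\qquad J=rT^2\psi+(2i\lambda/r^3+m^2/r)\psi .$$

For a nonincreasing cutoff $\chi(r)\geq0$, the integral $Y=\int\chi|\partial_r\psi|^2dr$ then obeys $\dot Y+Y/4\le\int\chi|J|^2dr$. Hence the energy in every bounded region is integrable in time and tends to zero.

Now consider the Killing energy $H=E-{\rm Re}\int\overline{D\psi}\,(\vec v\cdot\nabla\psi)\,r\,dr$, which satisfies $|H|\le(1+r_{\rm erg})E$. It is conserved, with outward flux $-{\rm Re}[\partial_t\bar\psi\,(D\psi+r\partial_r\psi)]$ through the circle of radius $r$. The flux at $r=1$ is integrable in time, so $H(t)$ converges. Since the local energy decays and $\vec v\to0$ at infinity, $E(t)$ has the same limit.

Let $g(t)=\psi(t,1)$, continued to $t<0$ as $\psi_0(1)e^{(\kappa-i\lambda)t}$ with any $\kappa>0$. The horizon flux is $-{\rm Re}[\dot{\bar g}(\dot g+i\lambda g)]$, and Parseval's identity gives

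$$E(\infty)=H(0)+\frac\kappa2|\psi_0(1)|^2+\frac1{2\pi}\int_{-\infty}^\infty\omega(\lambda-\omega)|\hat g|^2d\omega .\tag{13}$$

Only the frequencies $0<\omega<\lambda$ contribute positively to the integral. For these, define

$$A_\pm[F]=\frac{\sqrt\omega}2\int_1^\infty U_\pm F\,r\,dr,\qquad U_\pm=e^{-i\theta}u_\pm/\beta .$$

By Eq. (7), the response to a source $F$ satisfies

$$\omega(\lambda-\omega)|\hat\psi(1)|^2=|A_+[F]|^2 .\tag{14}$$

The limit $E(\infty)$ also equals the total flux through a circle enclosing the initial data. On that circle $u=e^{-i\theta}\hat\psi$ is a multiple of $u_+$. The spectral density of the flux, $\omega\,{\rm Im}(\bar uu')$, is therefore nonnegative at all frequencies, and it equals $|A_-[F]|^2$ for $0<\omega<\lambda$. When $\psi_0(1)=0$ we conclude that

$$\frac1{2\pi}\int_0^\lambda|A_-[F]|^2d\omega\le E(\infty)\le H(0)+\frac1{2\pi}\int_0^\lambda|A_+[F]|^2d\omega .\tag{15}$$

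**(iii)** The third step is a bound valid for every packet:

$$E(\infty)\le C\ln(2+\Omega)\Big[(1+\Omega)E(0)+\lambda^{3/2}\int_1^\infty|\psi_0|^2\frac{dr}{r^2}\Big].\tag{16}$$

We compare $\psi$ with a damped wave and estimate the difference by a smoothing argument of Kato's type [18]. Put

$$N=16\,[1+\min(\sqrt\lambda,\Omega)],\qquad\eta=Nr^{-3/2}.$$

Let $w$ have the same Cauchy data as $\psi$ and solve

$$p=(D+\eta)w,\qquad(D+\eta)p=\nabla^2w-\eta^2w .$$

Equivalently, $(D^2-\nabla^2)w=-\Sigma$, with $\Sigma=2\eta p-(\partial_r\eta)w/r$.

Set $e=|p|^2+|\partial_rw|^2+(m^2/r^2+\eta^2)|w|^2$. Integration by parts gives

$$\begin{aligned}\frac d{dt}\frac12\int e\,r\,dr={}&-\frac12\big[|p+\partial_rw|^2+(m^2+N^2)|w|^2\big]_{r=1}-\int\Big(\eta e+\frac{|\partial_rw|^2}{r^2}\Big)r\,dr\\&+\int\Big\{\Big(\frac{m^2}{r^2}+\frac{3\eta^2}2\Big)\frac{|w|^2}{r^2}+{\rm Re}\Big[\Big(\frac{3\eta}{2r}+\frac{2i\lambda}{r^3}\Big)w\,\partial_r\bar w\Big]\Big\}r\,dr .\end{aligned}\tag{17}$$

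The three terms in braces are bounded by $\eta e$ times $3/(2N)$, $3/4$ and $\min(\lambda/N^2,\Omega/N)$ respectively. These factors add up to at most $29/32$. Hence the time integrals of the horizon term and of $\int\eta e\,r\,dr$ are at most $C\mathcal E$, where

$$\mathcal E=E(0)+N^2\int|\psi_0|^2r^{-2}dr .$$

Since $|\Sigma|^2\le C\eta^2e$, we also have $\iint|\Sigma|^2\eta^{-1}r\,dr\,dt\le C\mathcal E$.

Choose $\kappa=m+N$ in Eq. (13). Integrating $\partial_r(r^{-1/2}|\psi_0|^2)$ shows that $\kappa|\psi_0(1)|^2\le C\mathcal E$. Write $g=g_1+g_2$, where $g_1$ is $w(t,1)$ with the same continuation to $t<0$.

At the horizon $p+\partial_rw=(\partial_t+i\lambda+N)w$. Thus $\|\nu\hat g_1\|^2+\kappa^2\|\hat g_1\|^2\le C\mathcal E$ in $L^2(d\omega)$, and

$$\int_0^\lambda\omega|\nu||\hat g_1|^2d\omega\le C\frac\lambda\kappa\,\mathcal E\le CN\mathcal E .$$

The function $g_2$ is the horizon value of $\psi-w$, which has zero data and source $\Sigma$. Equation (14) applies to it for almost every $\omega$, by passing to the limit from ${\rm Im}\,\omega>0$, because $\eta|U_+|^2r$ is integrable. Therefore

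$$\omega|\nu||\hat g_2|^2\le\frac\omega4\int\eta|U_+|^2r\,dr\int|\hat\Sigma|^2\eta^{-1}r\,dr .$$

By Eq. (9),

$$\omega\int\eta|U_+|^2r\,dr\le CN\int_1^\infty\frac{r^{1/2}\,dr}{|(r^2-r_1^2)(r^2-r_2^2)|^{1/2}}\le CN\Big(1+\ln\frac{r_2}{r_2-r_1}\Big).$$

For the last inequality, bound the integrand by $(r_2|r-r_1||r-r_2|)^{-1/2}$ for $r<2r_2$ and by $Cr^{-3/2}$ beyond. By Eq. (8), the right side is at most $CN\ln(2+\Omega)$.

Integrating over $\omega$ and using Eq. (13), we obtain $E(\infty)\le H(0)+CN\ln(2+\Omega)\,\mathcal E$. This implies Eq. (16), since $N\le C(1+\Omega)$ and $N^3\le C(1+\lambda^{3/2})$.

**(iv)** We now compute the final energy of a smooth profile. Let $\Omega$ be large and put $n=\Omega^\delta$, with $\delta$ a small absolute constant. Assume that

- $m\le n$;
- $\psi_0$ is supported in $[1+1/n,\,2n]$, with $|\partial_r^k\psi_0|\le Cn^k$ for $k\le2$;
- $\Pi_0=\partial_r\psi_0/r$, so that $F=-iW\psi_0$.

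We write $O_*(\cdot)$ for a bound that holds up to a factor $Cn^C$.

Each frequency has a corotation radius $r_c=\sqrt{\lambda/\omega}$, where $W=0$. Suppose first that $1+1/(2n)\le r_c\le4n$. Put

$$f=1-r_c^{-2},\qquad S=(rW)'|_{r_c}=2\omega r_cf,\qquad s=\sqrt S\,(y-y_c).$$

Both $S/\lambda$ and $\lambda/S$ are $O_*(1)$. For $|s|\le s_0=\lambda^{1/8}$, Taylor expansion gives

$$Q/S=s^2+O_*(\lambda^{-1/2}\langle s\rangle^3),\qquad\theta=\theta(y_c)+\frac{s^2}{2r_c}+O_*(\lambda^{-1/2}\langle s\rangle^3),$$

where $\langle s\rangle=1+|s|$.

The limiting equation $\partial_s^2u+s^2u=0$ is the one familiar from the shearing sheet [14]. Its even and odd solutions are

$$u_{\rm e}=\sqrt{|s|}\,J_{-1/4}(s^2/2),\qquad u_{\rm o}={\rm sgn}(s)\sqrt{|s|}\,J_{1/4}(s^2/2),$$

with Wronskian $2\sqrt2/\pi$. The solution of unit current that is outgoing at $s\to+\infty$ is

$$u_0=\sqrt{\pi/2}\,\big(u_{\rm e}-e^{-i\pi/4}u_{\rm o}\big).$$

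Its Wronskian with $\overline{u_0(-s)}$ has modulus 2.

Measure solutions by $\langle s\rangle^{1/2}|u|+\langle s\rangle^{-1/2}|\partial_su|$. In this norm $u_{\rm e}$ and $u_{\rm o}$ are bounded. At $s=s_0$ we have $\gamma=O(s_0^{-2})$. Equation (10) and the unit current then show that $S^{1/4}u_+$ agrees there with $u_0$, up to a constant phase, with error $O_*(1/s_0)$.

Variation of constants across $[-s_0,s_0]$ adds an error of order $\int\langle s\rangle^{-1}|Q/S-s^2|\,ds=O_*(\lambda^{-1/8})$. The same reasoning applies to $u_-$, starting from $-s_0$. Up to constant phases, we thus have in this norm

$$S^{1/4}u_+=u_0(s)+O_*(\lambda^{-1/8}),\qquad S^{1/4}u_-=\overline{u_0(-s)}+O_*(\lambda^{-1/8}).\tag{18}$$

In particular $|\beta|=1+O_*(\lambda^{-1/8})$.

Split $\int U_\pm W\psi_0\,r\,dr$ with a smooth even cutoff $\chi(s/s_1)$, equal to 1 near $s=0$, where $s_1=\lambda^{1/16}$. By Eq. (18) and $r\,dr=z\,dy$, the inner part equals, up to a phase,

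$$S^{-1/4}r_cf\Big[\psi_0(r_c)\sqrt{\frac\pi2}\int\chi(s/s_1)\,s\,u_{\rm o}\,e^{-is^2/2r_c}ds+O_*(\lambda^{-1/8}s_1^{3/2})\Big].$$

The even solution drops out by parity.

In the variable $\tau=s^2/2$, the tail of this integral consists of terms $\tau^{-1/4}e^{i(\pm1-1/r_c)\tau}$ and a remainder $O(\tau^{-5/4})$. One integration by parts shows that removing the cutoff costs $O_*(s_1^{-1/2})$. We then use the Laplace transform [19]

$$\int_0^\infty e^{-\zeta\tau}\tau^{1/4}J_{1/4}(\tau)\,d\tau=\frac{2^{1/4}\,\Gamma(3/4)}{\sqrt\pi\,(1+\zeta^2)^{3/4}},\qquad{\rm Re}\,\zeta>0 .$$

Letting $\zeta\to i/r_c$, we find that the square bracket equals

$$2\Gamma(3/4)f^{-3/4}\psi_0(r_c)+O_*(\lambda^{-1/32}).$$

For the outer part put $h=(1-\chi)\psi_0/W$. Since $\int U_\pm Lh\,r\,dr=0$, this part equals $\int U_\pm(L+W^2)h\,r\,dr$. On the support of $h$, the distance $d=|r-r_c|$ obeys $1/d=O_*(\lambda^{1/2}/s_1)$, and $\partial_r^kh=O_*(\lambda^{-1}d^{-k-1})$ for $k\le2$. Equations (5) and (9) give

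$$(L+W^2)h=O_*(1/d),\qquad U_\pm=O_*\big((\lambda d)^{-1/2}\big).$$

The outer part is therefore $O_*(\lambda^{-1/4}s_1^{-1/2})=O_*(\lambda^{-1/4-1/32})$.

If $r_c$ lies outside the interval considered, then $\psi_0(r_c)=0$ and $1/W=O_*(1/\lambda)$ on the support of $\psi_0$. The same argument with $\chi=0$ gives $A_\pm=O_*(1)$. Hence, for all $0<\omega<\lambda$,

$$|A_\pm|^2=\frac{\Gamma(3/4)^2}{\sqrt2}\sqrt{\lambda r_c}\;|\psi_0(r_c)|^2+O_*(\lambda^{1/2-1/32}).\tag{19}$$

Insert this in Eq. (15), with $|d\omega|=2\lambda r_c^{-3}dr_c$ and $H(0)=O_*(\Omega)$. The upper and lower bounds have the same leading term, and

$$E(\infty)=\mathcal M[\psi_0]+O_*(\Omega^{3/2-1/32}).\tag{20}$$

**(v)** It remains to pass to an arbitrary packet. Normalize $E(0)=1$. Then $\int|\psi_0|^2r^{-1}dr\le2/m^2$, so $\mathcal M[\psi_0]\le2K\Omega^{3/2}m^{-1/2}$. For bounded $\Omega$, Eq. (3) follows at once from Eq. (16).

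Let $\Omega$ be large. If $m>n^{1/3}$, Eq. (16) shows that $E(\infty)$, like $\mathcal M[\psi_0]$, is $O(\Omega^{3/2}n^{-1/6}\ln\Omega)$.

If $m\le n^{1/3}$, restrict $\psi_0$ to $[1+2/n,\,n]$, mollify it on the scale $1/n$, and call the result $\psi_1$. Because $|\psi_0|^2\le2$ and $\int|\partial_r\psi_0|^2dr\le2$, the profile $\psi_1$ meets the hypotheses of step (iv), and

$$\int|\psi_0-\psi_1|^2r^{-2}dr\le C/n .$$

Split the data into $(\psi_1,\partial_r\psi_1/r)$ and a remainder, whose initial energy is $O_*(1)$. By Eq. (16), the final energy of the remainder is at most

$$C\,(n^C\Omega+\Omega^{3/2}n^{-1/2})\ln\Omega .$$

Also $\mathcal M[\psi_0-\psi_1]\le C\Omega^{3/2}n^{-1/2}$.

Both $\sqrt{E(\infty)}$ and $\sqrt{\mathcal M}$ are seminorms of the data. For sufficiently small $\delta$, Eq. (20) and the triangle inequality therefore give

$$E(\infty)-\mathcal M[\psi_0]=O(\Omega^{3/2}n^{-1/6}\ln\Omega).$$

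Summing over harmonics proves Eq. (3), with $\epsilon=\delta/7$.

We can now find the best packet. The leading term of Eq. (3) does not involve $\Pi_0$, so its ratio to $E(0)$ is largest for $\Pi_0=0$. Let $\mu=4m/3$, and let $j_\mu$ be the first positive zero of $J_\mu'$. The function $\psi_*=J_\mu(j_\mu r^{-3/4})$ is positive, has $\partial_r\psi_*(1)=0$, and solves

$$(r\partial_r)^2\psi_*=\Big(m^2-\frac9{16}j_\mu^2\,r^{-3/2}\Big)\psi_* .$$

Integration by parts then yields

$$\int\Big(|\partial_r\psi_0|^2+\frac{m^2}{r^2}|\psi_0|^2\Big)r\,dr-\frac9{16}j_\mu^2\int|\psi_0|^2\frac{dr}{r^{5/2}}=\int\psi_*^2\Big|\partial_r\frac{\psi_0}{\psi_*}\Big|^2r\,dr\ge0 .$$

Equality is approached by cutting off the $r^{-m}$ tail of $\psi_*$. The optimal gain in the $m$th harmonic is thus

$$C_m\Omega^{3/2}+O(\Omega^{3/2-\epsilon}),\qquad C_m=\frac{32K}9\,\frac{m^{3/2}}{j_{4m/3}^2},\tag{21}$$

with an error uniform in $m$.

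The largest of these coefficients is $C_1$. To see this, use the series

$$J'_\mu(x)\propto x^{\mu-1}\sum_{k\ge0}a_k(-x^2/4)^k,\qquad a_k=\frac{\mu+2k}{k!\,\mu(\mu+1)\cdots(\mu+k)} .$$

For $\mu=4/3$ it gives $5.09<j_\mu^2<5.10$. All its zeros are real, so Newton's identity for their inverse sixth powers gives the Euler–Rayleigh bound

$$(4/j_\mu^2)^3<a_1^3-3a_1a_2+3a_3 .$$

For $m=2,3,4$ this yields $j_\mu^2>14.5,\ 27.8,\ 44.8$. For $m\ge5$ we use $j_\mu^2>\mu(\mu+2)$ [19]. In every case $j_{4m/3}^2>5.1\,m^{3/2}$, so $C_m<C_1$ for $m\ge2$. This proves Eq. (4).

In physical units the optimal initial state is

$$\Psi\propto J_{4/3}\big(j\,(a/r)^{3/4}\big)\cos\phi,\qquad D\Psi=0 .$$

It changes the phase of the condensate and leaves the density untouched, as phase imprinting does [20]. By contrast, Eq. (16) shows that a pure density perturbation ($\psi_0=0$) gains at most a factor of order $\Omega\ln\Omega$. For smooth profiles, Eq. (19) says that the radiated spectrum is an image of the imprint: the ring of radius $r$ emits at frequency $m\Omega a^2/r^2$.

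The exponent $3/2$ cannot be reached by rays. A ray of wavenumber $k$ conserves its wave action and has laboratory frequency at most $(1+|\vec v|)k$. Its gain is therefore at most $1+r_{\rm erg}\simeq\Omega$. The extra factor $\Omega^{1/2}$ can be understood from the local model in step (iv). The shear winds up the imprint for a time of order $\Omega^{-1/2}$ before pressure can respond, and this creates equal and opposite wave actions of order $\Omega^{1/2}E(0)$. The negative part falls through the horizon, while the positive part escapes with frequency of order $\Omega$.

The result also bears on the break-even question of Ref. [12]. In the normalization of Eq. (2), the kinetic energy of the vortex out to radius $R$ is $E_{\rm b}=\frac12(1+\Omega^2)\ln R$. At fixed input energy, the largest extracted fraction of $E_{\rm b}$ therefore *decreases* as $\Omega^{-1/2}$. This is consistent with the faster growth seen in Ref. [12], where the carrier frequency, and with it the input energy, was raised together with $\Omega$. On the other hand, linear theory formally reaches break-even with an input as small as $E(0)\simeq4.2\,\Omega^{-3/2}E_{\rm b}$.

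These statements concern the linear planar model. The exponent $\epsilon$ has not been optimized, and we do not determine how large $\Omega$ must be for the leading term to be accurate. The emitted wavelength is of order $c/\Omega$ and must exceed the healing length, which points to giant vortices as the relevant setting in a BEC. Extensions to nonzero axial wavenumber and to the nonlinear Gross–Pitaevskii dynamics are not treated here.

In summary, the final energy of any planar sound packet on a rapidly rotating draining vortex is given by Eq. (3). The optimal gain does not saturate, and it has no maximum at finite angular speed. It grows as $0.236\,(\Omega a/c)^{3/2}$, and at leading order it is attained by a dipolar phase imprint placed inside the ergosphere.

---

[1] W. G. Unruh, Phys. Rev. Lett. **46**, 1351 (1981).

[2] L. J. Garay, J. R. Anglin, J. I. Cirac and P. Zoller, Phys. Rev. Lett. **85**, 4643 (2000).

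[3] M. Visser, Class. Quantum Grav. **15**, 1767 (1998).

[4] Ya. B. Zel'dovich, JETP Lett. **14**, 180 (1971).

[5] S. Basak and P. Majumdar, Class. Quantum Grav. **20**, 3907 (2003).

[6] E. Berti, V. Cardoso and J. P. S. Lemos, Phys. Rev. D **70**, 124006 (2004).

[7] T. Torres *et al.*, Nature Phys. **13**, 833 (2017).

[8] K. Choy *et al.*, arXiv:gr-qc/0505163.

[9] S. Churilov and Y. Stepanyants, Phys. Rev. Fluids **4**, 034704 (2019).

[10] S. Patrick and S. Weinfurtner, arXiv:2007.03769.

[11] R. Brito, V. Cardoso and P. Pani, *Superradiance*, arXiv:1501.06570.

[12] F. Federici, C. Cherubini, S. Succi and M. P. Tosi, *Superradiance from BEC vortices: a numerical study*, arXiv preprint (March 2005); see also arXiv:gr-qc/0504048.

[13] J. Carballo, C. Pantelidou and B. Withers, arXiv:2503.05871.

[14] P. Goldreich and D. Lynden-Bell, Mon. Not. R. Astron. Soc. **130**, 125 (1965); R. Narayan, P. Goldreich and J. Goodman, *ibid.* **228**, 1 (1987); G. D. Chagelishvili, A. D. Rogava and I. N. Segal, Phys. Rev. E **50**, R4283 (1994); B. F. Farrell and P. J. Ioannou, Phys. Fluids **12**, 3021 (2000); P. Antonelli, M. Dolce and P. Marcati, arXiv:2003.01694.

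[15] P. Hartman, Amer. J. Math. **83**, 154 (1961).

[16] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Ch. 6.

[17] M. Dafermos and I. Rodnianski, Comm. Pure Appl. Math. **62**, 859 (2009).

[18] T. Kato, Math. Ann. **162**, 258 (1966).

[19] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944), §§13.2 and 15.3.

[20] Ł. Dobrek *et al.*, Phys. Rev. A **60**, R3381 (1999).
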